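# Almost every skew Schur function determines its diagram up to rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and van Willigenburg gave a sufficient condition for two skew diagrams to have the same skew Schur function. They conjectured that a slight extension of it is necessary and sufficient. Sufficiency has since been proved, but necessity was known only for families of density zero. We prove necessity for almost all connected skew diagrams, counted either by cells or by diagonals. The main step is a deterministic theorem: a nontrivial coincidence forces divisibility conditions on the positions of the thick parts of the diagram.

## 1. Introduction

A *diagram* means a nonempty connected skew diagram, up to translation. Reiner, Shaw and van Willigenburg [RSW, §6] proved that the skew Schur function $s_F$ of a connected diagram is irreducible in $\mathbb Z[h_1,h_2,\dots]$. This reduces the equality problem to connected diagrams.

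Write $F\sim F'$ if $s_F=s_{F'}$. We always have $F\sim F^*$, where $F^*$ is the rotation of $F$ by $180^\circ$. Call $F$ **rigid** if $F\sim F'$ implies $F'\in\{F,F^*\}$.

### Previous results

McNamara and van Willigenburg [MW] defined a composition $D\circ_W E$. Under their Hypotheses I–V, they proved that $D\sim D'$ implies
$$D'\circ_W E\sim D\circ_W E\sim D\circ_{W^*}E^*.$$
They conjectured [MW, Conjecture 5.7] that two diagrams are equivalent exactly when they are iterated compositions, subject only to Hypotheses I–IV, that differ by rotating factors.

Building on Yeats [Y], Olson-Harris [OH, Theorem 5.3.9] proved sufficiency. In the converse direction, equivalences have been classified for:

- ribbons, by Billera, Thomas and van Willigenburg [BTW];
- multiplicity-free skew Schur functions, by Gutschwager [G];
- diagrams with exactly one maximal $2\times m$ or $m\times2$ rectangle, $m\ge2$, by Jin and Li [JL].

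Diagrams whose rows all share a column can also be treated by Rajan's theorem on tensor products [R]. All these families have density zero. General invariants, such as row overlaps [RSW], are known, but they do not determine a typical diagram.

### New results

Number the diagonals meeting $F$ as $1,\dots,N$ from southwest to northeast, and let $d_j$ be the number of cells on diagonal $j$. Then $d_1=d_N=1$ and $|d_{j+1}-d_j|\le1$.

**Theorem 1.** *The proportion of rigid diagrams among those with $k$ cells tends to $1$ as $k\to\infty$. The same holds among diagrams with $N$ diagonals as $N\to\infty$. In both cases the number of distinct skew Schur functions is asymptotic to half the number of diagrams.*

So the condition of [MW] is necessary as well as sufficient for almost every diagram. The conjecture that equivalence classes have size a power of two [RSW, Conjecture 9.1] also holds for almost every diagram.

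To state the deterministic result, let $t\ge2$. A **band of level $t$** is a maximal interval $\{a+1,\dots,a+\ell\}$ on which $d_j\ge t$. Its **length** is $\ell$. Its left and right **margins** are the positive integers $a$ and $b=N-a-\ell$.

Let $\widetilde F$ be $F$ with its southeast border ribbon removed. We call the components of $\widetilde F$ the **blocks** of $F$. They occupy exactly the bands of level 2. A block is **dominant** if it has maximum length and no other block has the same skew Schur function. For example, a unique longest block is dominant.

**Theorem 2.** *Let $F$ have a dominant block of length $\ell$ with margins $a,b$, and suppose that $a\ne b$ or $\ell\ge 2N/3$. If $F$ is not rigid, then some integer $n\ge2$ divides $a$, $b$, and both margins of every band of length at least $2n$.*

**Corollary 3.** *A diagram with $N\ge6$ is rigid in each of the following cases.*

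1. *It has a dominant block with coprime margins. This includes every diagram with $d_j\ge2$ for $1<j<N$.*
2. *It has bands of length at least $2N/3$, and the margins of all these bands have greatest common divisor $1$.*

*Proof.* In case 1, either $a\ne b$, or $a=b=1$ and $\ell=N-2\ge2N/3$. In case 2, there is a block of length at least $2N/3$. It is dominant, and any common divisor $n$ of its margins satisfies $2n\le N/3$. In both cases apply Theorem 2. ∎

The integer $n$ reflects the periodicity predicted by the conjecture. Composing $D$ with a ribbon of $n$ cells repeats each diagonal length of $D$ exactly $n$ times, so all margins are multiples of $n$. The smallest nontrivial equivalence, $(4,3,2,1)/(2)\sim(4,3,2,1)/(1,1)$, has one block, with margins $2$ and $4$.

We do not prove the full conjecture. Theorem 2 produces a period, but not a factorisation.

## 2. A projection attached to a diagram

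Number the rows of $F$ from the bottom, and let row $i$ occupy the diagonals $p_i+1,\dots,q_i$. Put
$$A=\{0=p_1<\dots<p_r\},\qquad B=\{q_1<\dots<q_r=N\},$$
and let $A^\circ=A\setminus\{0\}$ and $B^\circ=B\setminus\{N\}$. Connectedness means $p_{i+1}\le q_i$, and
$$d_j=|A\cap[0,j)|-|B\cap[0,j)|.$$
The corresponding sets for $F^*$ are $N-B$ and $N-A$.

The rows of $\widetilde F$ occupy the possibly empty intervals $(p_{i+1},q_i]$. Take $h_0=1$ and $h_j=0$ for $j<0$. The Jacobi–Trudi identity gives
$$s_F=\det(h_{q-p})_{q\in B,\,p\in A},\qquad s_{\widetilde F}=\det T,\quad T=(h_{q-p})_{q\in B^\circ,\,p\in A^\circ}.$$
In particular $T$ is invertible over $K=\mathbb Q(h_1,h_2,\dots)$.

The last variable occurring in $s_F$ is $h_N$. It occurs linearly, with coefficient $(-1)^{r-1}s_{\widetilde F}$. Define
$$R_F=(-1)^{r-1}s_F/s_{\widetilde F}\ \in\ h_N+\mathbb Q(h_1,\dots,h_{N-1}).$$
Thus $s_F$ determines $N$, $R_F$ and, up to sign, $s_{\widetilde F}$. Conversely, $R_F$ determines $s_F$, because $s_F$ is irreducible and Schur-positive.

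Let $H=\sum_{j\ge0}h_jz^j$. Since $T$ is invertible, there is a unique polynomial $u=u_F\in K[z]$ with exponents in $A$ such that
$$u(0)=1,\qquad [z^q]\,uH=0\quad(q\in B^\circ).$$
Cramer's rule gives $[z^N]\,uH=R_F$. Put $v=u_{F^*}$.

**Lemma 4.** *For $1\le j\le N$, we have $\partial R_F/\partial h_j=[z^{N-j}]\,uv$. Hence $s_F$ determines $uv$ modulo $z^N$.*

*Proof.* The polynomial $v$ has exponents in $N-B$ and constant term 1, so $R_F=[z^N]\,uvH$. Apply $\partial=\partial/\partial h_j$. The polynomial $\partial u$ has exponents in $A^\circ$, while the coefficients of $vH$ vanish on $N-A^\circ$. Therefore $[z^N](\partial u)vH=0$, and likewise $[z^N]u(\partial v)H=0$. The remaining term is $[z^N]\,uvz^j$. ∎

Let $V=zK[[z]]/z^NK[[z]]$, with basis $z,\dots,z^{N-1}$. It is a $K[[z]]$-module and is closed under multiplication. The *order* $\operatorname{ord}\xi$ is the least exponent occurring in $\xi$, with $\operatorname{ord}0=\infty$.

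Let $\partial_j$ be the derivation of $K$ with $\partial_jh_i=h_{i-j}$, so that $\partial_jH=z^jH$. For $\xi=\sum\xi_jz^j\in V$, put $\partial_\xi=\sum\xi_j\partial_j$. Define $K$-linear operators on $V$ by
$$P\xi=-\frac{\partial_\xi u}{u},\qquad Q\xi=-\frac{\partial_\xi v}{v}.$$

Differentiating the equations that define $u$ shows that $X=u\cdot P\xi$ has exponents in $A^\circ$ and satisfies
$$[z^q]\,HX=[z^q]\,uH\xi\qquad(q\in B^\circ).\tag{1}$$
These conditions determine $X$, since $T$ is invertible. Thus $P$ is the projection with
$$\operatorname{im}P=\{\xi: u\xi\text{ has exponents in }A^\circ\},\qquad \ker P=\{\xi:[z^q]\,uH\xi=0\text{ for }q\in B^\circ\}.$$
The operator $Q$ is the same projection for $F^*$. We differentiate operators entrywise in the basis $z,\dots,z^{N-1}$.

**Lemma 5.** *The operators $P$ and $Q$ are adjoint for the form $\langle\xi,\eta\rangle=[z^N]\,uvH\xi\eta$. Moreover,*
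$$(\partial_\xi P)\eta=P\xi\cdot P\eta+P(\xi\eta-\xi\cdot P\eta-\eta\cdot P\xi).\tag{2}$$

*Proof.* The form is well defined because $\xi$ and $\eta$ have no constant term. If $\xi\in\operatorname{im}P$ and $\eta\in\ker Q$, then $u\xi$ has exponents in $A^\circ$ and the coefficients of $vH\eta$ vanish on $N-A^\circ$. So $\operatorname{im}P\perp\ker Q$, and similarly $\ker P\perp\operatorname{im}Q$. Hence $\langle P\xi,\eta\rangle=\langle P\xi,Q\eta\rangle=\langle\xi,Q\eta\rangle$.

Both sides of (2) are bilinear, so take $\xi=z^i$ and $\eta=z^j$. Put $\bar P=1-P$. Differentiating $P\eta=-\partial_ju/u$ and $\bar P\eta=\partial_j(uH)/(uH)$ gives
$$(\partial_\xi P)\eta=P\xi\cdot P\eta-\frac{\partial_i\partial_ju}{u}=\bar P\xi\cdot\bar P\eta-\frac{\partial_i\partial_j(uH)}{uH}.$$
The first fraction lies in $\operatorname{im}P$ and the second in $\ker P$. Therefore
$$(\partial_\xi P)\eta=\bar P(P\xi\cdot P\eta)+P(\bar P\xi\cdot\bar P\eta),$$
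which expands to (2). ∎

The **depth** of a nonzero operator $Y$ on $V$ is the least integer $m$ such that $\operatorname{ord}Y\xi\ge\operatorname{ord}\xi-m$ for all $\xi$. If $m\ge0$, the **symbol** of $Y$ is the nonzero sequence
$$x\longmapsto[z^x]\,Yz^{x+m}\qquad(0<x<N-m),$$
extended by zero to all other integers.

Consider a band with left margin $a$ and length $\ell$, and put $e=a+\ell$. Then $a\in A\setminus B$ and $e\in B\setminus A$. The sets $A\cap[a,e]$ and $B\cap[a,e]$, translated by $-a$, define a diagram $G$ with $\ell$ diagonals. For a band of level 2, $G$ is the corresponding block.

**Lemma 6.**

*(a) If $d_c=1$ and $\operatorname{ord}\xi\ge c$, then $\operatorname{ord}P\xi\ge c$.*

*(b) For each band there is $\zeta=R_Gz^e+\cdots$ with $P\zeta=z^a+\cdots$, where dots denote terms of higher order.*

*(c) For each band, if $\operatorname{ord}\xi\ge e$ and $\operatorname{ord}P\xi>a$, then $\operatorname{ord}P\xi>e$.*

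*(d) If the longest blocks have length $\ell\ge1$, then $P$ has depth $\ell$. Its symbol equals $1/R_G$ at the left margin of each longest block $G$, and vanishes elsewhere.*

*Proof.* (a) The sets $A^\circ$ and $B^\circ$ have equally many elements below $c$. So $T$ is block triangular, and its submatrix on the indices below $c$ is invertible. The equations (1) with $q<c$ then force $\operatorname{ord}X\ge c$.

(b) Take $X=z^au_G$. Then $[z^q]HX=0$ for all $q\in B$ below $e$, and $[z^e]HX=R_G$. Define $\zeta$ by $uH\zeta=\sum_{j\ge e}([z^j]HX)z^j$. By (1), $P\zeta=X/u$.

(c) The equations (1) with $a<q<e$ form a homogeneous system for the coefficients of $X$ indexed by $A\cap(a,e)$. Its determinant is $s_{\widetilde G}\ne0$, so these coefficients vanish. Finally, $e\notin A$.

(d) Given $j$, let $c\le j$ be maximal with $d_c=1$. Then $j-c\le\ell$, with equality exactly when $j$ is the last diagonal of a longest block. By (a), the depth is at most $\ell$, and only these $j$ can contribute at depth $\ell$. Part (b) gives their contributions. ∎

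## 3. Two equivalent diagrams

Suppose that $F\sim F'$ and $F'\notin\{F,F^*\}$. Primes mark the objects attached to $F'$. By Lemma 4, both diagrams define the same bilinear form, and
$$P+Q=P'+Q'.\tag{3}$$
Put
$$\phi=P'-P,\qquad\psi=Q'-P.$$
Replacing $F'$ by its rotation exchanges $\phi$ and $\psi$. Both operators are skew-adjoint, by (3) and Lemma 5.

**Lemma 7.** *The operators $\phi$ and $\psi$ are nonzero and have nonnegative depth.*

*Proof.* Suppose that $\phi$ strictly raises the order of every nonzero element.

For $p\in A^\circ$, take $\xi=z^p/u\in\operatorname{im}P$. Then $P'\xi=\xi+\phi\xi$ has order $p$, so $p\in A'$. For $0<j<N$ with $j\notin B$, take $\xi=z^j/(uH)\in\ker P$. Then $\xi-\phi\xi\in\ker P'$ has order $j$, so $j\notin B'$.

By symmetry $A=A'$ and $B=B'$, contrary to $F\ne F'$. The same argument applies to $\psi$. ∎

Let $\phi$ have depth $m$ and symbol $\beta$, and let $\psi$ have depth $m'$ and symbol $\alpha$. Put $M=N-m$ and $L=N-m'$. For $0<x<M$ we have $\beta_x=\langle\phi z^{x+m},z^{N-x}\rangle$, and similarly for $\alpha$. Skew-adjointness therefore gives
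$$\beta_{M-x}=-\beta_x,\qquad\alpha_{L-x}=-\alpha_x.\tag{4}$$

The next identity plays the role of the comparison of three-part coarsenings of ribbons in [BTW].

**Lemma 8.** *If $1\le x,y,t\le N-1$ and $x+y+t=L+M$, then*
$$\alpha_x(\beta_y+\beta_t)+\alpha_y(\beta_x+\beta_t)+\alpha_t(\beta_x+\beta_y)=0.\tag{5}$$
*Moreover, $L+M\ge N+2$.*

*Proof.* Differentiate (3) and apply (2) to all four projections. Substitute $P'=P+\phi$, $Q'=P+\psi$ and $Q=P+\phi+\psi$. Only the terms involving both $\phi$ and $\psi$ survive:
$$\phi\xi\cdot\psi\eta+\psi\xi\cdot\phi\eta=\phi(\xi\cdot\psi\eta+\eta\cdot\psi\xi)+\psi(\xi\cdot\phi\eta+\eta\cdot\phi\xi).$$
Take $\xi=z^{N-x}$ and $\eta=z^{N-y}$. By (4), $\phi\xi=-\beta_xz^{M-x}+\cdots$ and $\psi\xi=-\alpha_xz^{L-x}+\cdots$, and similarly for $\eta$. Comparing coefficients of $z^t$ gives
$$\beta_x\alpha_y+\alpha_x\beta_y=-\beta_t(\alpha_x+\alpha_y)-\alpha_t(\beta_x+\beta_y),$$
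which is (5).

Now suppose that $L+M\le N+1$. Then (5) holds for every positive triple with sum $L+M$. Define the nonzero polynomials
$$\alpha(z_1,z_2)=\sum_y\alpha_yz_1^{L-y}z_2^y,\qquad\beta(z_1,z_2)=\sum_y\beta_yz_1^{M-y}z_2^y.$$
The identities (5) say that $\sum\alpha(z_i,z_j)\beta(z_i,z_k)=0$, where $(i,j,k)$ runs over the permutations of $(1,2,3)$. By (4), $\alpha(z,z)=\beta(z,z)=0$. Setting $z_3=z_2$ therefore gives $2\alpha(z_1,z_2)\beta(z_1,z_2)=0$, a contradiction. ∎

The key observation for the next lemma is that differentiating an operator cannot increase its depth, since zero entries have zero derivative.

**Lemma 9.** *Consider any band of $F$, with length $\ell$ and margins $a,b$.*

*(a) We have $\beta_{a+x}=\beta_x=\beta_{b+x}$ for $0<x<\ell-m$.*

*(b) If $\ell\ge m$ and $d'_a=1$, then $\beta_{a-j}=0$ for $0<j<\min(m,a)$.*

*Proof.* Put $e=a+\ell$. Take $\zeta$ from Lemma 6(b), and let $\theta=P\zeta=z^a+\cdots$. For $\eta\in V$, put $\omega=\zeta\cdot\phi\eta+\eta\cdot\phi\zeta$. Subtracting (2) for $P$ from (2) for $P'$ gives
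$$(\partial_\eta\phi)\zeta=\theta\cdot\phi\eta-\phi(\theta\eta)-P'\omega+\phi\zeta\cdot P'\eta+\phi(\zeta\eta-\zeta\cdot P\eta).$$
The left side and the last two terms have order at least $e-m$. Hence
$$\theta\cdot\phi\eta-\phi(\theta\eta)\equiv P'\omega\pmod{z^{e-m}}.\tag{6}$$

(a) Take $\eta=z^{x+m}$. Then $\operatorname{ord}\omega>e$, so $P'\omega\equiv P\omega\pmod{z^{e-m}}$. The left side of (6) is $(\beta_x-\beta_{a+x})z^{a+x}+\cdots$, and $a<a+x<e-m$. Thus $\operatorname{ord}P\omega>a$. Lemma 6(c) now gives $\operatorname{ord}P\omega>e$, so $\beta_x=\beta_{a+x}$.

For the right margin, apply this argument to the rotations of $F$ and $F'$. Their difference operator is $Q'-Q=-\phi$.

(b) Take $\eta=z^{m-j}$. Then $\operatorname{ord}\omega\ge e-m\ge a$, so $\operatorname{ord}P'\omega\ge a$ by Lemma 6(a). Also $\operatorname{ord}(\theta\cdot\phi\eta)\ge a$. By (6), $\phi(\theta\eta)$ has order at least $a$. Its coefficient of $z^{a-j}$ is $\beta_{a-j}$. ∎

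## 4. Proof of Theorem 2

Keep the notation of Section 3. Let $G$ be the dominant block, and put $R=R_G$. Let $K_0$ be the field generated by the $h_j$ with $j\ne\ell$, so that $K=K_0(R)$.

**Step 1: aligning the diagrams.** We have $s_{\widetilde F}=\pm s_{\widetilde{F'}}$, and each side is a product over blocks. Comparing last variables shows that the longest blocks of $F'$ also have length $\ell$. In $K_0[h_\ell]$, the monic linear factors of either side are the functions $R_{G_i}$ of its longest blocks $G_i$. Since $G$ is dominant, the factor $R$ occurs once. So $F'$ has exactly one block $G'$ with $R_{G'}=R$. Let its margins be $a',b'$.

Write $\delta_c$ for the indicator sequence of $c$. By Lemma 6(d), the operators $P,Q,P',Q'$ all have depth $\ell$. The residues of their symbols at $R=0$ are $\delta_a,\delta_b,\delta_{a'},\delta_{b'}$ respectively. By (3), $\{a,b\}=\{a',b'\}$.

After rotating $F'$ if necessary, we may assume that $a'=a$ and $b'=b$. Then
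$$d'_a=1,\qquad m\le\ell,\qquad M\ge a+b.$$

Multiply $\beta$ by the power of $R$ that makes all entries regular at $R=0$ and at least one entry nonzero there. Then set $R=0$. This gives a nonzero sequence $\bar\beta$ over $K_0$, which still satisfies the linear relations in (4) and Lemma 9.

**Step 2: the word $\bar\beta_1\cdots\bar\beta_{M-1}$ has period $\gcd(a,b)$.**

*Case $a\ne b$.* Here $\psi$ has depth $\ell$, so $L=a+b$. Its symbol has at most a simple pole at $R=0$, with residue $\bar\alpha=\delta_b-\delta_a$. Since (5) is bilinear, it holds for $\bar\alpha$ and $\bar\beta$.

For $0<x<M-a$, apply it to the triple $(b,\,x+a,\,M-x)$. None of these three numbers equals $a$. So each of the second and third terms of (5) is either zero or equal to the first. It follows that $\bar\beta_{x+a}+\bar\beta_{M-x}=0$, that is, $\bar\beta_{x+a}=\bar\beta_x$.

Thus the word has period $a$, and by the same argument it has period $b$. The Fine–Wilf theorem [FW] states that a word with periods $a$ and $b$ and length at least $a+b-\gcd(a,b)$ has period $\gcd(a,b)$. It applies because $M-1\ge a+b-1$.

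*Case $a=b$ and $\ell\ge2N/3$.* Both orientations of $F'$ are aligned with $F$, so we may choose the one with $M\ge L$. Lemma 8 gives $M>N/2\ge3a$.

Lemma 9(a) gives $\bar\beta_{x+a}=\bar\beta_x$ for $0<x<M-2a$. Substituting $M-a-x$ for $x$ and using (4) gives the same equality for $a<x<M-a$. Since $M>3a$, these two ranges cover $0<x<M-a$.

**Step 3: the least period.** The word contains a full period, so it extends to a nonzero periodic sequence $(\gamma_x)_{x\in\mathbb Z}$ with $\gamma_{M-x}=-\gamma_x$. Let $n$ be its least period. Then $n$ divides $a$ and $b$.

The sequence takes two opposite nonzero values. Hence $n\ge2$, and the sequence has no $n-1$ consecutive zeros. Lemma 9(b) supplies $\min(m,a)-1$ consecutive zeros when $m\geq1$. Since $a\ge n$, we conclude that $m<n$.

Finally, let $c$ be a margin of any band of length at least $2n$. Lemma 9(a) gives $\gamma_{c+x}=\gamma_x$ for $1\le x\le n$. So $c$ is a period of $\gamma$, and $n$ divides $c$. ∎

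## 5. Proof of Theorem 1

We use the classical encoding of diagrams by two-coloured Motzkin words (see [DV]). For $j=0,\dots,N$, write $\mathtt U$, $\mathtt D$, $\mathtt 1$ or $\mathtt 0$ according as $j$ lies in $A$ only, in $B$ only, in both, or in neither. These letters change the diagonal length by $+1,-1,0,0$ respectively.

The words of diagrams are exactly the words
$$\mathtt U\,\pi_1\cdots\pi_\tau\,\mathtt D\qquad(\tau\ge0),$$
where each **piece** $\pi_i$ is $\mathtt 0$, $\mathtt 1$, or the word of a diagram. This decomposition is unique, and the pieces of the third kind are the blocks. The left margin of a block is the number of letters preceding it.

### 5.1 Counting by diagonals

Let $C_N$ be the number of diagrams with $N$ diagonals. The decomposition shows that $C(x)=\sum_{N\ge1}C_Nx^N$ satisfies $C=x/(1-2x-xC)$. So $C_N$ is the Catalan number, and
$$C_1=1,\qquad \sum_{a\ge1}C_a4^{-a}=1,\qquad C_{N-1}/C_N\to1/4.$$

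Exactly $C_aC_bC_{N-a-b}$ diagrams have a block with margins $a,b$, and this count can be repeated inside the block. Fix positive integers $a_1,b_1,\dots,a_s,b_s$. Consider the event that, for each $i\le s$, there is a band of level $i+1$ with margins $a_1+\dots+a_i$ and $b_1+\dots+b_i$. Its probability tends to
$$\prod_{i=1}^s C_{a_i}4^{-a_i}\,C_{b_i}4^{-b_i}.$$

For fixed $s$, any finitely many of these events are disjoint when $N$ is large. If some $a_i=1$, the event implies rigidity for large $N$, by Corollary 3(2). Summing over these events shows that the lower limit of the proportion of rigid diagrams is at least $1-(3/4)^s$. Now let $s\to\infty$.

### 5.2 Counting by cells

Give the pieces $\mathtt0$ and $\mathtt1$ weight 1, and give a block $G$ of length $\ell$ weight $|G|+\ell+1$. The pieces of a diagram with $k$ cells have total weight $k-1$.

The series $W(x)=\sum_\pi x^{\operatorname{wt}\pi}$ converges for $0<x<1/2$, because $C_\ell\le4^\ell$ and $|G|\ge\ell$. Also $W(x)\ge2x+x^3$. Hence $W(\rho)=1$ for some $\rho<1/2$. This is the supercritical sequence setting of [FS, §V.2].

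Choose independent pieces with probabilities $\rho^{\operatorname{wt}\pi}$. Their mean weight $\mu$ is finite. Conditioning on some initial segment having total weight $k-1$ gives a uniformly random diagram $F$ with $k$ cells. By the renewal theorem, the probability of this condition tends to $1/\mu>0$. So events of probability $o(1)$ for the independent sequence still have probability $o(1)$ after conditioning.

Put $\kappa=1/(2\mu)$. By the law of large numbers, with probability $1-o(1)$ we have $\kappa k\le\tau\le k$, and any fixed piece occurs at least a positive constant times $k$ times.

**Claim 1.** *With probability $1-o(1)$, $F$ has a dominant block.*

Let $\varepsilon_\ell$ be the probability that two independent pieces, conditioned to be blocks of length $\ell$, have the same number of rows. We first show that $\varepsilon_\ell\to0$.

A block $G$ of length $\ell$ has conditional probability proportional to $\rho^{|G|-\ell}$. The ribbons alone have total mass $2^{\ell-1}$. At most $\ell^j2^{\ell-1}$ such blocks have exactly $j$ letters in $\{\mathtt0,\mathtt1\}$. Each of them has $(\ell-1-j)/2$ noninitial letters $\mathtt U$, so $|G|-\ell\ge(\ell-1-j)/2$. For fixed $j$, their total probability is therefore at most $\ell^j\rho^{(\ell-1-j)/2}$, which tends to zero.

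So the number of letters in $\{\mathtt0,\mathtt1\}$ tends to infinity in probability. Given the other letters, these are independent fair bits. The number of rows is the number of letters $\mathtt U$ and $\mathtt 1$, so $\varepsilon_\ell\to0$.

Let $f_\ell$ be the probability that a piece is a block of length $\ell$, and put $g_\ell=\sum_{j\ge\ell}f_j$. Inserting $\mathtt0$ after the first letter of a block adds 2 to its weight, so $g_{\ell+1}\ge\rho^2g_\ell$.

Equivalent diagrams have equally many rows [MW, Theorem 3.3]. Suppose that $F$ has blocks and $\tau\ge\kappa k$, but no block is dominant. Then two of the first $k$ pieces are blocks with the same length and the same number of rows, and none of the first $\lceil\kappa k\rceil$ pieces is a longer block. With $c=\kappa\rho^2/2$, the unconditioned probability of this is at most
$$\sum_\ell k^2f_\ell^2\,\varepsilon_\ell\,(1-g_{\ell+1})^{\kappa k-2}=O\Big(\sum_\ell\varepsilon_\ell\,kf_\ell\exp(-ckg_\ell)\Big).$$
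Here we used $f_\ell\le g_\ell$ and the boundedness of $s\exp(-cs)$ for $s\ge0$. Since $f_\ell=g_\ell-g_{\ell+1}$,
$$\sum_\ell kf_\ell\exp(-ckg_\ell)\le\int_0^\infty \exp(-cs)\,ds=1/c.$$
Each fixed summand tends to zero as $k\to\infty$, and $\varepsilon_\ell\to0$. This proves Claim 1.

Choose a dominant block by a rule depending only on the multiset of pieces. Let it have length $\ell$ and margins $a,b$.

**Claim 2.** *We have $\Pr(a=b)=o(1)$. For each fixed integer $J\ge1$, we have $\Pr(\gcd(a,b)>J)\le1/(\kappa J)+o(1)$.*

Condition on a multiset of pieces with $\tau\ge\kappa k$. This fixes $L=a+b=N-\ell\le k$. Given the order of the other pieces, the chosen block is equally likely to occupy each of $\tau$ gaps, and these give distinct values of $a$. So the conditional probability of $a=b$ is at most $1/\tau$. The conditional probability of $\gcd(a,b)>J$ is at most
$$\min\Big(1,\ \frac1\kappa\sum_{q\mid L,\ q>J}\frac1q\Big).\tag{7}$$

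To average (7), call an occurrence of the piece $\mathtt{UD}$, or of three consecutive pieces $\mathtt0,\mathtt0,\mathtt1$, a *site*. Both kinds have weight 3. Sites do not overlap, and changing the kind of one site neither creates nor destroys another. Such a change alters $N$ by 1.

With probability $1-o(1)$, we have $\ell\ge2$ and the number $S$ of sites is at least a positive constant times $k$. On this event, condition on everything except the kinds of the sites. Then $\ell$ is fixed, and $L$ is a constant plus a $\operatorname{Binomial}(S,1/2)$ variable. That distribution is unimodal with largest atom $O(k^{-1/2})$. So $q$ divides $L$ with probability at most $1/q+O(k^{-1/2})$, uniformly in $q$. The expectation of (7) is therefore at most
$$o(1)+\frac1\kappa\sum_{J<q\le k}\frac1q\Big(\frac1q+O(k^{-1/2})\Big)\le\frac1{\kappa J}+o(1).$$
This proves Claim 2.

**Conclusion.** Fix $J$. With probability $1-o(1)$, the piece $\mathtt{UU}\,\mathtt0^{2J}\,\mathtt{DD}$ occurs. It gives two bands of length greater than $2J$ whose left margins are consecutive integers.

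Suppose also that $a\ne b$ and $\gcd(a,b)\le J$. If $F$ were not rigid, the integer $n$ of Theorem 2 would satisfy $2\le n\le J$ and would divide two consecutive integers. Hence $F$ is rigid with probability at least $1-1/(\kappa J)-o(1)$. Now let $J\to\infty$.

### 5.3 The number of distinct functions

It remains to show that diagrams with $F=F^*$ are negligible. When counting by diagonals, there are $O(2^N)=o(C_N)$ of them, because half of the word determines the rest. When counting by cells, $F=F^*$ forces every dominant block to have equal margins, so Claims 1 and 2 apply.

Thus almost every diagram lies in an equivalence class of size exactly two. This completes the proof of Theorem 1. ∎
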